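\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Theorem}

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of the Fino--Kasuya theorem]{A short proof of the
Fino--Kasuya theorem on tamed solvmanifolds of completely solvable type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fino and Kasuya proved that, among compact solvmanifolds of completely
solvable type with an invariant complex structure, only complex tori carry a
taming symplectic form. We give a short proof that uses only linear algebra
and Stokes' theorem. The main point is that a tamed complex structure on a
unimodular Lie algebra preserves the derived algebra.
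\end{abstract}

\maketitle

\section{Introduction}

A complex structure $J$ is \emph{tamed} by a symplectic form $\Omega$ when
$\Omega(X,JX)>0$ for all tangent vectors $X\neq0$. K\"ahler forms have this
property, and Streets and Tian \cite{ST} and Li and Zhang \cite{LZ} asked
whether every compact complex manifold with a taming symplectic form carries a
K\"ahler metric.

Natural test cases are the compact solvmanifolds $\Gamma\backslash G$, where
$G$ is a connected solvable Lie group and $\Gamma$ is a discrete cocompact
subgroup. A complex structure on $\Gamma\backslash G$ is called
\emph{invariant} if its lift to $G$ is left invariant. For nilpotent $G$,
Enrietti, Fino and Vezzoni \cite{EFV} showed that an invariant complex
structure can be tamed only on a torus. Other classes of solvmanifolds were
treated in \cite{FKV,CZ1}.

Fino and Kasuya \cite{FK} extended the result of \cite{EFV} to solvmanifolds
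\emph{of completely solvable type}, that is, to the case where $G$ is
completely solvable. They argue by induction, using the symplectic reduction
of \cite{BC} along a one-dimensional ideal. Their proof rests on earlier
results in dimension four, on two non-existence results from \cite{FKV}, and
on a case analysis of brackets and of closed $2$-forms.

A second proof follows from recent work of Cao and Chen \cite{CC}, which
builds on that of Kwong \cite{Kw}. They show that any unimodular Lie algebra
with a tamed complex structure has a K\"ahler metric. To do so they bound the
invariant metrics in an Aeppli class, maximize the volume to obtain a balanced
metric, and apply the result of \cite{AI} that a metric which is both balanced
and pluriclosed is K\"ahler. To deduce the theorem of Fino and Kasuya one must
still settle the K\"ahler case, for instance by Hano's theorem that unimodular
K\"ahler Lie groups are flat \cite{Hano} together with Milnor's description of
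flat Lie groups \cite{Mi}, or by Hasegawa's classification of K\"ahler
solvmanifolds \cite{Has}. The same step is needed if one starts from the
preprint \cite{CZ2}, where Chen and Zheng answer the general question
affirmatively by analytic methods.

The proof in this note uses none of these results and constructs no metric.
It has two steps. First, one wedge product shows that a tamed complex
structure on a unimodular Lie algebra $\g$ preserves $[\g,\g]$. For completely
solvable $\g$, the ideal $[\g,\g]$ then inherits all the hypotheses, so it is
abelian by induction. Second, the integrability condition, evaluated on one
pair of vectors, shows that $[\g,\g]=0$. The K\"ahler case is included and
needs no separate treatment. In this way we obtain the following.

\begin{mainthm}[Fino--Kasuya]
Let $J$ be an invariant complex structure on a compact solvmanifold $M$ of
completely solvable type. Then $J$ is tamed by some symplectic form if and
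only if $(M,J)$ is a complex torus.
\end{mainthm}

Some ingredients are borrowed. Induction on the dimension, and testing
integrability on a generator of a one-dimensional ideal, both occur in
\cite{FK}. The observation that a tamed $J$ cannot send a non-zero central
vector into $[\g,\g]$ is from \cite{EFV}. The passage from $M$ to its Lie
algebra is the averaging argument of \cite{Be,FG}, applied to taming forms as
in \cite{EFV}. We include proofs of everything we use.

\section{Preliminaries}

Let $\g$ be a real Lie algebra of dimension $2n$, and write $\g'=[\g,\g]$. We
call $\g$ \emph{unimodular} if $\tr\ad_X=0$ for all $X\in\g$, and
\emph{completely solvable} if it is solvable and all eigenvalues of all the
operators $\ad_X$ are real. (As is well known, the condition on the
eigenvalues already implies solvability.)

A \emph{complex structure} on $\g$ is an endomorphism $J$ with $J^2=-1$ and
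\begin{equation}\label{integrable}
[JX,JY]=[X,Y]+J[JX,Y]+J[X,JY],\qquad X,Y\in\g.
\end{equation}
We identify $\bigwedge\g^*$ with the left invariant forms on a Lie group with
Lie algebra $\g$, so that $d\theta(X,Y)=-\theta([X,Y])$ for $\theta\in\g^*$. A
$2$-form $\Omega$ on $\g$ is closed exactly when
\begin{equation}\label{closed}
\Omega([X,Y],Z)+\Omega(Y,[X,Z])=\Omega(X,[Y,Z]),\qquad X,Y,Z\in\g.
\end{equation}
If $\Omega$ tames $J$, then $\Omega$ is non-degenerate on every $J$-invariant
subspace, because $\Omega(X,JX)\neq0$ for $X\neq0$.

For a volume form $\nu$ on $\g$, Cartan's formula gives
\begin{equation}\label{stokes}
d(\iota_X\nu)=\mathcal L_X\nu=-(\tr\ad_X)\,\nu,\qquad X\in\g.
\end{equation}
Every $(2n-1)$-form equals $\iota_X\nu$ for some $X$. Hence on a unimodular
Lie algebra every exact $2n$-form is zero.

\begin{lemma}\label{derived}
Let $J$ be a complex structure on a unimodular Lie algebra $\g$. If $J$ is
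tamed by a symplectic form $\Omega$, then $J\g'=\g'$.
\end{lemma}

\begin{proof}
Let $\alpha\in\g^*$ vanish on $\g'$. It suffices to show that
$\theta=\alpha\circ J$ also vanishes on $\g'$, that is, that the $2$-form
$\beta=d\theta$ is zero.

Apply $\theta$ to \eqref{integrable}. Since $\theta\circ J=-\alpha$ vanishes on
brackets, we get
\[
\beta(JX,JY)=\beta(X,Y),\qquad X,Y\in\g.
\]
So the kernel $\mathfrak k=\{X\in\g:\iota_X\beta=0\}$ is $J$-invariant, and
therefore $\Omega$ is non-degenerate on $\mathfrak k$. Let $2r$ be the rank of
$\beta$. Then $\beta^r$ is the pull-back of a volume form on the vector space
$\g/\mathfrak k$, while $\Omega^{n-r}$ restricts to a volume form on
$\mathfrak k$. Thus $\beta^r\wedge\Omega^{n-r}\neq0$. If $r\geq1$, however,
unimodularity gives
\[
\beta^r\wedge\Omega^{n-r}
=d\bigl(\theta\wedge\beta^{r-1}\wedge\Omega^{n-r}\bigr)=0 .
\]
Hence $r=0$, as required.
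\end{proof}

For $r=n$ the last step is the familiar proof that a unimodular Lie algebra
has no exact symplectic form. The vanishing of $\beta$ may also be compared
with a result in Derdzinski's paper \cite{De}: on a compact complex manifold
satisfying the $\partial\overline\partial$-lemma, an exact real $(1,1)$-form
of constant rank is zero. The proof there looks at the extrema of a potential,
which is not available here.

\section{Main result}

We begin with the statement for Lie algebras. As in \cite{FK}, no lattice is
assumed to exist.

\begin{theorem}\label{algebra}
If a unimodular completely solvable Lie algebra $\g$ has a complex structure
$J$ tamed by a symplectic form $\Omega$, then $\g$ is abelian.
\end{theorem}

\begin{proof}
Suppose not, and let $\g$ be a counterexample of least dimension. Since $\g$
is solvable and not abelian, $0\neq\g'\neq\g$. By Lemma \ref{derived}, the
pair $(J,\Omega)$ restricts to a complex structure and a taming symplectic
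form on $\g'$. For $U\in\g'$ the operator $\ad_U$ maps $\g$ into $\g'$, so its
restriction to $\g'$ again has trace zero and real eigenvalues. Thus $\g'$
satisfies the hypotheses of the theorem, and by minimality it is abelian.

It follows that the operators $\ad_Y|_{\g'}$, $Y\in\g$, commute with each
other, and by \eqref{closed} that they are skew with respect to $\Omega$:
\begin{equation}\label{skew}
\Omega([Y,U],V)=-\Omega(U,[Y,V]),\qquad Y\in\g,\quad U,V\in\g'.
\end{equation}
As their eigenvalues are real, they have a common eigenvector. So there are
$0\neq X\in\g'$ and $\lambda\in\g^*$ with $[Y,X]=\lambda(Y)X$ for all
$Y\in\g$. Put $U=JX\in\g'$.

If $\lambda=0$, then $X$ is central, and \eqref{closed} gives
$\Omega(X,\g')=0$. This contradicts $\Omega(X,U)>0$. Hence $\lambda\neq0$, and
since $J$ has no real eigenvalue, $\lambda$ and $\lambda\circ J$ are linearly
independent. Choose $Y\in\g$ with $\lambda(Y)=1$ and $\lambda(JY)=0$, and set
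\[
A=\ad_Y|_{\g'},\qquad B=\ad_{JY}|_{\g'}.
\]
Then $AX=X$ and $BX=0$, so \eqref{integrable} for the pair $(Y,X)$ reads
\[
BU=X+JAU .
\]
By \eqref{skew} we have $\Omega(AU,X)=-\Omega(U,AX)=\Omega(X,JX)$. Therefore
\[
\Omega(AU,BU)=\Omega(X,JX)+\Omega(AU,JAU)>0 .
\]
On the other hand, $A$ and $B$ are skew and commute, so
\[
\Omega(AU,BU)=-\Omega(U,ABU)=-\Omega(U,BAU)=\Omega(BU,AU).
\]
Since $\Omega$ is alternating, this forces $\Omega(AU,BU)=0$, a contradiction.
\end{proof}

The theorem stated in the introduction now follows by averaging.

\begin{theorem}
Let $M=\Gamma\backslash G$ be a compact solvmanifold of completely solvable
type, and let $J$ be an invariant complex structure on $M$. Then $J$ is tamed
by a symplectic form, not assumed to be invariant, if and only if $(M,J)$ is a
complex torus.
\end{theorem}

\begin{proof}
The complex structure of a complex torus is tamed by a flat K\"ahler form.

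Conversely, let $\Omega$ be a symplectic form on $M$ that tames $J$, and let
$\g$ be the Lie algebra of $G$. Elements of $\g$ and of $\bigwedge\g^*$
descend to vector fields and forms on $M$. Fix a volume form $\nu$ on $\g$ and
use it to orient $M$. Integrating \eqref{stokes} over $M$ shows that $\g$ is
unimodular. Consequently
\begin{equation}\label{parts}
\int_M X(f)\,\nu=\int_M d(f\,\iota_X\nu)=0,
\qquad X\in\g,\quad f\in C^\infty(M).
\end{equation}
Define a $2$-form on $\g$ by
\[
\Omega_0(X,Y)=\int_M\Omega(X,Y)\,\nu .
\]
Because $J$ is invariant, $\Omega_0(X,JX)>0$ for $0\neq X\in\g$. For
$X,Y,Z\in\g$ we have
\[
0=d\Omega(X,Y,Z)
=\sum_{\mathrm{cyclic}}\Bigl(X\bigl(\Omega(Y,Z)\bigr)-\Omega([X,Y],Z)\Bigr).
\]
Integrating this identity and using \eqref{parts}, we see that $\Omega_0$
satisfies \eqref{closed}. So $\Omega_0$ is a symplectic form on $\g$ that
tames $J$, and $\g$ is abelian by Theorem \ref{algebra}.

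The map $\exp\colon(\g,J)\to(G,J)$ is then a holomorphic covering
homomorphism. It identifies $(M,J)$ with the quotient of the complex vector
space $(\g,J)$ by the lattice $\exp^{-1}(\Gamma)$.
\end{proof}

\end{document}
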